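\documentclass[aps,twocolumn,fleqn,showpacs,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Entrainment of arbitrary oscillator networks by a pacemaker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entrainment of identical phase oscillators by a pacemaker is studied on an arbitrary directed, weighted network. It is controlled by the longest mean time $T$ that a random walk, moving against the links, needs to reach the pacemaker. We prove that a stable entrained state exists for every detuning $\Delta<1/T$, and that every locked state with phase spread $X<\pi$ satisfies $\sin X\le\Delta T\le2\tan(X/2)$. Both bounds are optimal. The window for entrainment within a quarter cycle thus always lies between $1/T$ and $2/T$. For rapidly mixing networks, the threshold is found asymptotically exactly, with no limit imposed on the spread. The known exponential dependence on network depth turns out to be the worst case at a given in-degree, and it fails for symmetric scale-free networks.
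\end{abstract}
\pacs{05.45.Xt, 89.75.Fb, 05.40.Fb}

\maketitle

Many populations of oscillators take their rhythm from a source that reaches only a few of their members. A small node of cells sets the beat of the heart, a local heterogeneity sends waves through an oscillating chemical medium, and the mammalian circadian clock follows daylight although only some of its neurons receive retinal input \cite{winfree,kuramoto}. The frequency mismatch that such a population can follow depends on its wiring. Kori and Mikhailov \cite{km04} found in simulations that this entrainment window shrinks exponentially with the depth $L$, the mean distance of the oscillators from the pacemaker. Replacing a random network of mean degree $pN$ by a tree with feedback from its last shell, they obtained the critical coupling $\kappa_{\rm cr}\propto(1+pN)^L$. They later extended this approximation to other coupling functions and to the relaxation time, and noted that $\kappa_{\rm cr}$ is roughly the inverse fraction of driven elements \cite{km06}. Masuda, Kawamura, and Kori \cite{mkk} related the threshold, approximately and numerically, to the left null vector of the network Laplacian. This vector also governs the response to weak forcing \cite{kori09}.

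Exact conditions are known for special graphs, such as chains, trees, acyclic networks, and cycles \cite{radicchi,delabays}. Sufficient conditions exist for symmetric networks with a pacemaker \cite{wang}, and for directed networks with constants that depend on the size \cite{zhang}. For symmetric coupling, D\"orfler, Chertkov, and Bullo \cite{dcb} proposed to test for locking by solving the linearized equations. Their test is not valid on all graphs, and its rigorous version contains a network-dependent constant \cite{jb}. To our knowledge, no estimate of the window has been available that holds on every directed network and is accurate up to a universal factor.

In this Letter, such an estimate is proved for entrainment with a given phase spread below $\pi$. It requires no randomness, symmetry, tree structure, or large-size limit, and its constants are optimal. The depth is replaced by a first-passage time. We then show when the condition on the spread can be dropped, and determine to what extent the exponential law holds. The results are stated first and derived afterwards.

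The oscillators $i=1,\dots,N$ have frequency $\omega$. The pacemaker $i=0$ has frequency $\omega+\Delta$ with $\Delta>0$; the opposite sign follows by reflection. The lags $\psi_i=\phi_0-\phi_i$, followed continuously as real numbers, obey
\begin{equation}
\dot\psi_i=\Delta-\sum_{j=0}^N w_{ij}\sin(\psi_i-\psi_j),\qquad \psi_0=0,
\label{model}
\end{equation}
where $w_{ij}\ge0$ is the strength of the link from $j$ to $i$. We assume only that every element can be reached from the pacemaker along the links. A {\em locked state} is a stationary solution. The {\em spread} is $\max\psi_i-\min\psi_i$, with the pacemaker included.

The model of Ref.~\cite{km04} is the {\em unweighted} case. There, all internal links have strength $w=\kappa/(pN)$, and the pacemaker acts with strength $\mu$ on $N_1$ elements. Shell $h$ consists of the elements at forward distance $h$ from the pacemaker. The number of shells is $H$, and $L$ is the mean of $h$.

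Consider a random walk that jumps from $i$ to $j$ at rate $w_{ij}$, i.e., against the links. Its mean first-passage times $T_i$ to the pacemaker solve the linear system
\begin{equation}
\sum_{j=0}^N w_{ij}(T_i-T_j)=1,\qquad T_0=0.
\label{T}
\end{equation}
We put $T=\max_iT_i$ and $\epsilon=\Delta T$. The following two statements hold for {\em every network}.

(I) {\em If $\epsilon<1$, there is exactly one locked state with all lags in $[0,\pi/2]$. Its lags do not exceed $\arcsin\epsilon$, and all its linear modes decay at a rate of at least}
\begin{equation}
\lambda=\sqrt{T^{-2}-\Delta^2}.
\label{rate}
\end{equation}
{\em It attracts every initial state whose $N+1$ phases lie in an arc shorter than $\pi-4\arctan\epsilon$.}

(II) {\em If the spread of a solution never exceeds $X<\pi$, then $\epsilon\le2\tan(X/2)$. Every locked state with spread $X<\pi$ satisfies}
\begin{equation}
\sin X\le\Delta T\le2\tan(X/2).
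\label{main}
\end{equation}
{\em Neither bound can be improved for any such $X$.}

For a single oscillator coupled to the pacemaker with strength $1/T$, the window, lag, and rate in (I) are exact \cite{adler}. In these three respects, any network does at least as well as that oscillator. For $\pi/2\le X<\pi$, let $\Delta_X$ be the supremum of the detunings that admit a locked state of spread at most $X$. Then
\begin{equation}
\frac1T\le\Delta_X\le\frac{2\tan(X/2)}{T}.
\label{window}
\end{equation}
In particular, $1\le T\Delta_{\pi/2}\le2$. The shell solution of Ref.~\cite{km04} is covered, since for large $\mu$ and $pN$ it breaks down at a spread close to $\pi/2$.

Some condition is needed for the upper bound. A feedforward chain with unit links has $T=N$, yet it carries a locked wave of spread $N\arcsin\Delta$ for all $\Delta\le1$. Large spreads do not help, however, in {\em networks with comparable passage times}. Let $S$ be a set of nodes containing the pacemaker, and let $R$ be its nonempty complement. Let $\tau_i$, $i\in R$, be the mean first-passage times to $S$, with extreme values $\tau_{\min}$ and $\tau_{\max}$.

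(III) {\em Suppose that $\tau_{\max}\le2\tau_{\min}$, and define $\beta\in[0,\pi/2]$ and $c$ by}
\begin{equation}
\sin\beta=\frac{\tau_{\max}}{\tau_{\min}}-1,\qquad
c=\frac{1}{\tau_{\min}\cos^2(\beta/2)}.
\label{c}
\end{equation}
{\em If the lags of linked elements of $R$ never differ by more than $\pi-\beta$, then $\liminf_{t\to\infty}\psi_i/t\ge\Delta-c$ for all $i\in R$. This holds whatever the phases in $S$ do.}

For {\em rapidly mixing networks}, the condition on the links is maintained automatically. Let $P(t)$ be the transition matrix of the walk that uses only the links inside $R$. Let $d(t)$ be the largest total variation distance between two of its rows, and put
\begin{equation}
b_i=\sum_{j\in S}w_{ij},\quad t_{\rm m}=\int_0^\infty\! d(t)\,dt,\quad
\eta=t_{\rm m}\max_{i\in R}b_i .
\end{equation}
If $t_{\rm m}$ is finite, this walk has a unique stationary distribution $v$, and we define $\Omega=\sum_{i\in R}v_ib_i$.

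(IV) {\em Let $\eta\le1/30$, and start from any state in which the lags in $R$ differ by at most $0.7$. If $\Delta>(1+2\eta)\Omega$, every element of $R$ falls behind the pacemaker at a positive mean rate. On the other hand, $1/\tau_{\max}\ge(1-\eta)\Omega$.}

We have $T=\tau_{\max}$ if $S$ is the pacemaker alone. If $S$ also contains the first shell of an unweighted network, then $T\to\tau_{\max}$ as $\mu\to\infty$. In both cases, (I) and (IV) give the threshold $\Delta_{\rm c}$ for entrainment from the in-phase state,
\begin{equation}
(1-\eta)\,\Omega\le\Delta_{\rm c}\le(1+2\eta)\,\Omega .
\label{sharp}
\end{equation}
This turns the eigenvector rule of Refs.~\cite{mkk,kori09} into a theorem with an explicit error bound.

We next compare these results with the depth law. For {\em unweighted networks with in-degrees at most $D$}, where $D\ge2$,
\begin{equation}
T\le\frac1\mu+\Bigl(1+\frac{wD}{\mu}\Bigr)\frac{D^{H-1}-1}{w(D-1)} .
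\label{worst}
\end{equation}
For $\mu\to\infty$, this bound is attained by the tree with feedback used in Refs.~\cite{km04,km06}. It has $D=1+pN$ and $\kappa T=(1+pN)^{H-1}-1$. The exponential formula therefore describes the worst network with given $D$ and $H$. Moreover, the value $\kappa_{\rm cr}/\Delta=pN(1+pN)^{H-2}$ obtained there differs from $\kappa T$ by a relative amount of at most $1/pN$. Statement (I) thus proves stability on all but this fraction of the predicted window. Previously, stability was supported by simulations \cite{km04} and by an approximate argument \cite{km06}.

Conversely, let the $N_1$ driven elements be chosen uniformly at random. Whatever the architecture, with probability at least $1-\rho$,
\begin{equation}
wDT\ge\rho N/N_1-1 .
\label{best}
\end{equation}
Together, these bounds establish the exponential law for {\em networks of bounded degree and logarithmic depth}, including small-world graphs of this kind. Let all in- and out-degrees be at most $D$, let $H\le C\ln N$ and $\mu\ge w$, and fix $N_1$ and $X$. There are constants $c_1,c_2>0$ such that, with probability tending to one as $N\to\infty$,
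\begin{equation}
e^{-c_1L}\le\Delta_X/w\le e^{-c_2L}.
\label{law}
\end{equation}

For {\em symmetric unweighted networks}, the supremum $\Delta_{\rm all}$ of the detunings admitting frequency entrainment of any kind obeys
\begin{equation}
\frac{1}{N[\mu^{-1}+(H-1)w^{-1}]}\le\Delta_{\rm all}\le\frac{\mu N_1}{N}.
\label{sym}
\end{equation}
The upper bound is the elementary balance of torques. At fixed $w$, $\mu$, and $N_1$, the window is therefore $N^{-1+o(1)}$ whenever $H=N^{o(1)}$. Now take the configuration model with independent power-law degrees of exponent between $2$ and $3$ and minimal degree at least $3$. With probability tending to one, it is connected and has diameter $O(\ln\ln N)$ \cite{hhz}. Hence $L\le C\ln\ln N$ and $\Delta_{\rm all}\le\mu N_1\exp(-e^{L/C})$. On these very shallow networks, the window is {\em doubly} exponentially small in the depth.

The derivations use two tools. The first is the comparison principle for the operator $({\cal L}f)_i=\sum_{j=0}^Nw_{ij}(f_i-f_j)$. Suppose that $f_0$ is constant and $\dot f_i\le a-({\cal L}f)_i$ for a constant $a$. Then $g_i=f_i-f_0-aT_i$ obeys $g(t)\le Q(t)g(0)$, where $Q(t)$ is the transition matrix of the walk killed at the pacemaker. Since $Q(t)$ is substochastic and tends to zero,
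\begin{align}
&\limsup_{t\to\infty}f_i(t)\le f_0+aT_i, \label{cp1}\\
&f_i(t)\le\max_{0\le j\le N}f_j(0)+aT\quad\text{if }a\ge0. \label{cp2}
\end{align}

The second tool is the variable $u(x)=2\tan(x/2)$, for which $u'=1+u^2/4$ and $u/u'=\sin x$. This substitution is classical for a single oscillator and for global coupling \cite{adler,ws}. Here it is used to bound each link separately by a linear term. The addition formulas give
\[
u'(x)\sin(x-y)=u(x)-u(y)+u(y)\frac{\sin^2\frac{x-y}{2}}{\cos^2\frac x2},
\]
and therefore
\begin{equation}
u'(x)\sin(x-y)\ge u(x)-u(y)
\label{key}
\end{equation}
for all $x,y\in[0,\pi)$. The resulting quadratic estimate is similar in spirit to the criterion for voltage collapse in Ref.~\cite{spdb}.

We also note that, while the spread is below $\pi$, an element with the smallest of all $N+1$ lags has $\dot\psi_i\ge\Delta$. The minimal lag therefore cannot decrease. If the spread stays below $\pi$, all lags become nonnegative in finite time and remain so.

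To prove (I), let the initial lags lie in $[m,m+Y]$, where $m\le0$ and $Y<\pi-4\arctan\epsilon$. The last condition is equivalent to $u(Y)<\epsilon^{-1}-\epsilon$. Put $u_i=u(\psi_i-m)$. By Eqs.~(\ref{model}) and (\ref{key}),
\begin{equation}
\dot u_i\le\Delta(1+u_i^2/4)-({\cal L}u)_i .
\label{ric}
\end{equation}
As long as all $u_i\le2/\epsilon$, Eq.~(\ref{cp2}) gives
\[
u_i\le u(Y)+\epsilon(1+\epsilon^{-2})<2/\epsilon .
\]
The value $2/\epsilon$ is thus never reached, and the spread stays below $\pi$. After a finite time, all lags are nonnegative and $u(\psi_i)<2/\epsilon$.

We now use Eq.~(\ref{ric}) with $m=0$. Let $x=\limsup_t\max_i\psi_i$. Equation (\ref{cp1}) yields $u(x)\le\epsilon u'(x)$, that is,
\begin{equation}
\sin x\le\epsilon .
\label{sinx}
\end{equation}
With $\alpha=\arcsin\epsilon$, either $x\le\alpha$ or $x\ge\pi-\alpha$. The second case is impossible, because
\[
u(\pi-\alpha)=2(1+\cos\alpha)/\epsilon>2/\epsilon\ge u(x).
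\]
Hence the lags eventually lie in $[0,\alpha']$ for some $\alpha'<\pi/2$.

The velocities $\xi_i=\dot\psi_i$, with $\xi_0=0$, obey $\dot\xi=-{\cal J}\xi$, where
\[
({\cal J}f)_i=\sum_jw_{ij}\cos(\psi_i-\psi_j)(f_i-f_j).
\]
This is the backward equation of a walk whose time-dependent rates lie between $w_{ij}\cos\alpha'$ and $w_{ij}$. From any node, that walk reaches the pacemaker within unit time with a probability bounded away from zero. Thus $\max_i|\xi_i|$ decays exponentially, and $\psi$ converges to a locked state with lags in $(0,\alpha]$.

Suppose that two locked states have lags in $[0,\pi/2]$. The sine is strictly increasing on $[-\pi/2,\pi/2]$, so their difference $f$ satisfies $\sum_j\tilde w_{ij}(f_i-f_j)=0$, with $\tilde w_{ij}>0$ on every link. A positive maximum or negative minimum of $f$ would propagate along the links to $f_0=0$. The two states therefore coincide.

For the rate, we use the identity
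\begin{multline*}
\cos(x-y)(\sin x-\sin y)\\
=\cos x\sin(x-y)+[1-\cos(x-y)]\sin y .
\end{multline*}
In the locked state, it gives
\[
({\cal J}\sin\psi)_i\ge\Delta\cos\psi_i\ge\Delta\cot\alpha\,\sin\psi_i .
\]
The off-diagonal entries of ${\cal J}$ are nonpositive. After conjugation with ${\rm diag}(\sin\psi_i)$, Gershgorin's theorem shows that all eigenvalues of ${\cal J}$ have real parts of at least $\Delta\cot\alpha=\lambda$. This completes the proof of (I).

To prove (II), note that after a finite time all lags lie in $[0,X]$. Put $z_i=u(X-\psi_i)\ge0$. Equation (\ref{key}) and $u'\ge1$ give $\dot z_i\le-\Delta-({\cal L}z)_i$. By Eq.~(\ref{cp1}), $0\le u(X)-\Delta T_i$ for every $i$, which is the upper bound. A locked state of spread $X$ has nonnegative lags with maximum $X$. The argument leading to Eq.~(\ref{sinx}) applies to it and gives the lower bound.

A single oscillator attains the lower bound. For the upper bound, take elements $h=1,\dots,n$ with lags $hs$, where $s=X/n$. Element $h$ receives a link from $h-1$ of strength
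\[
a_h=\frac{\Delta+M\sin[(n-h)s]}{\sin s},
\]
and each $h<n$ also receives a link of strength $M$ from element $n$. These lags form a locked state. Each visit of the walk to $n$ lasts $1/a_n$ on average. It is followed by a direct passage to the pacemaker with probability $\prod_{h<n}a_h/(a_h+M)$. Hence $T\ge a_n^{-1}\prod_{h<n}(1+M/a_h)$. For $M\to\infty$, this lower bound on $\Delta T$ tends to the telescoping product
\[
\sin s\prod_{k=1}^{n-1}\Bigl(1+\frac{\sin s}{\sin ks}\Bigr)
=\frac{2\cos\frac s2\,\sin\frac X2}{\cos\frac{X-s}{2}} ,
\]
which approaches $2\tan(X/2)$ as $n\to\infty$.

To prove (III), write $({\cal L}_Rf)_i=\sum_{j\in R}w_{ij}(f_i-f_j)$, so that
\begin{equation}
({\cal L}_R\tau)_i=1-b_i\tau_i .
\label{tau}
\end{equation}
Define $F_i$ by $u(F_i)=c(\tau_{\max}-\tau_i)$. By Eq.~(\ref{c}), $0\le F_i\le\beta$ and
\[
1\le u'(F_i)\le c\tau_{\min}\le c\tau_i .
\]
At a given time, let $i$ minimize $\psi_i+F_i$ over $R$. For each input $j\in R$ of this element, $-(\pi-\beta)\le\psi_i-\psi_j\le F_j-F_i$. Since $|F_j-F_i|\le\beta\le\pi/2$, it follows that $\sin(\psi_i-\psi_j)\le\sin(F_j-F_i)$. The links from $S$ contribute at most $b_i$ in absolute value. Equations (\ref{key}) and (\ref{tau}) then give
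\begin{align*}
\dot\psi_i&\ge\Delta-b_i+\sum_{j\in R}w_{ij}\sin(F_i-F_j)\\
&\ge\Delta-\frac{c}{u'(F_i)}+b_i\Bigl(\frac{c\tau_i}{u'(F_i)}-1\Bigr)\ge\Delta-c .
\end{align*}
The minimum of $\psi_i+F_i$ thus grows at a rate of at least $\Delta-c$, as claimed.

To prove (IV), we integrate Eq.~(\ref{tau}):
\[
\tau=P(t)\tau+\int_0^tP(s)(1-b\tau)\,ds .
\]
The matrix $P(s)$ multiplies the range $\max f-\min f$ of a vector by at most $d(s)$. Letting $t\to\infty$, we get $\tau_{\max}-\tau_{\min}\le\eta\tau_{\max}$. Averaging Eq.~(\ref{tau}) with $v$ gives $\sum_iv_ib_i\tau_i=1$, so that $\tau_{\min}\le1/\Omega\le\tau_{\max}$. Therefore
\[
1/\tau_{\max}\ge(1-\eta)\Omega,\qquad \tau_{\min}\ge(1-\eta)/\Omega .
\]
Also $\sin\beta\le\eta/(1-\eta)$ and $\cos^2(\beta/2)\ge1-\frac12\sin^2\beta$. For $\eta\le1/30$, these bounds yield $c\le(1+2\eta)\Omega$.

It remains to verify the hypothesis of (III). Put $\theta_i=\psi_i-\Delta t$ on $R$, and $\bar b=\max_ib_i$. Suppose that the range of $\theta$ is at most $11/15$ at $t=0$, and let $t_*=4t_{\rm m}$. Since $d$ is nonincreasing, $d(t_*)\le1/4$. While the range is below $\pi$, each extreme of $\theta$ moves outward at a speed of at most $\bar b$. Because $\bar bt_*\le2/15$, all $\theta_i$ stay in a fixed interval $[m,m+1]$ until $t_*$.

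By Eq.~(\ref{key}), both $u_i=u(\theta_i-m)$ and $z_i=u(m+1-\theta_i)$ satisfy $\dot f\le-{\cal L}_Rf+\bar bu'(1)$. By convexity, $u_i+z_i\le u(1)$. Hence, at time $t_*$ and for all $i,j\in R$,
\begin{align*}
1+\theta_i-\theta_j&\le u_i+z_j\\
&\le[1+d(t_*)]u(1)+2\bar bt_*u'(1)\\
&\le\tfrac54u(1)+\tfrac4{15}u'(1)<1.72 .
\end{align*}
The range is again below $11/15$, and the argument can be repeated. The range therefore never exceeds $1<\pi-\beta$, and (III) applies.

We turn to the depth estimates. Let $M_h$ be the largest $T_i$ in shells $1,\dots,h$, and put $y_h=T-M_h$, so that $y_H=0$. If $h\ge2$ and $M_h>M_{h-1}$, then $M_h$ is attained at an element of shell $h$. This element has an input from shell $h-1$ and at most $D-1$ others, so Eq.~(\ref{T}) gives $1/w\ge y_{h-1}-y_h-(D-1)y_h$. Thus
\[
y_{h-1}\le Dy_h+1/w,
\]
which is also true when $M_h=M_{h-1}$. In the first shell, Eq.~(\ref{T}) gives $\mu M_1\le1+wDy_1$, and so
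\begin{equation}
T\le\mu^{-1}+(1+wD/\mu)\,y_1 .
\label{first}
\end{equation}
Iterating the recursion proves Eq.~(\ref{worst}). The recursion is an equality when all the other $D-1$ inputs come from the last shell, as in the tree with feedback. If $S$ consists of the pacemaker and the first shell, then $\tau_{\max}\le T\le\tau_{\max}+M_1$, so $y_1\le\tau_{\max}$. Equation (\ref{first}) then gives the limit $T\to\tau_{\max}$ used in Eq.~(\ref{sharp}).

For Eq.~(\ref{best}), fix a stationary distribution $\nu$ of the walk without the pacemaker, and let $\nu_*$ be its mass on the driven elements. Averaging Eq.~(\ref{T}) with $\nu$ gives $\sum\nu_i\mu T_i=1$, the sum running over the driven elements. Each of them has $\mu T_i\le1+wDT$, so $\nu_*(1+wDT)\ge1$. The expectation of $\nu_*$ is $N_1/N$, and Markov's inequality gives the claim. (If some element is unreachable, $T=\infty$ and the claim is trivial.)

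For Eq.~(\ref{law}), note that the first $h$ shells contain at most $N_1D^h$ elements. Both $L$ and $H$ are therefore of order $\ln N$. By Eq.~(\ref{worst}), and by Eq.~(\ref{best}) with $\rho=1/\ln N$, so is $\ln(wT)$. Equation (\ref{window}) completes the argument.

In a symmetric network, we sum Eq.~(\ref{T}) over the elements $l$ with $T_l\ge T_i$. The links inside this set cancel, and all remaining terms are nonnegative. Hence $w_{ij}(T_i-T_j)\le N$ on every link. Adding along a shortest path and using (I) gives the lower bound in Eq.~(\ref{sym}). The upper bound follows by summing Eq.~(\ref{model}) over all elements and averaging in time.

Thus, the ability of a network to follow a pacemaker within a quarter cycle is determined, {\em up to a factor of two}, by the single linear system (\ref{T}). The depth enters only through its effect on the passage times. Two questions are left open. Outside the classes covered by (III), (IV), and Eq.~(\ref{sym}), we have no upper bound for states with spread $\pi$ or more, and the chain shows that $T$ alone cannot provide one. We also make no claim about convergence from arbitrary initial phases.

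The oscillators need not be identical. If element $i$ is slower than the pacemaker by $\Delta_i>0$, the proofs of (I) and (II) remain valid with $\Delta T_i$ replaced by the solution $G_i$ of $({\cal L}G)_i=\Delta_i$, $G_0=0$. Then $\epsilon=\max_iG_i$, and the rate (\ref{rate}) becomes $\sqrt{\epsilon^{-2}-1}\,\min_i\Delta_i$. The condition $\max_iG_i<1$ therefore guarantees stable locking to the fastest element on any directed network in which that element is a pacemaker.

\end{document}
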